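\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\tr}{tr}

\title{Spectrally stable relative equilibria for arbitrary masses\\ in a fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
In the planar Newtonian $n$-body problem, stable relative equilibria are believed to require a dominant mass, and many equal masses are known to admit none. We show that every such restriction disappears in a fixed higher dimension. There is an absolute constant $d_0$ such that, for every $n$ and every choice of positive masses, the $n$-body problem in $\R^{d_0}$ has a spectrally stable relative equilibrium. It is generated by a balanced configuration with at most two frequencies. At the two extremes of the mass distribution the dimension can be taken small. In $\R^6$, all relative equilibria generated by minimal central configurations are spectrally stable as soon as each body carries a small fraction of the total mass, and in particular for $n$ equal masses with $n$ large. In $\R^4$ the same holds when one body carries $99.99\%$ of the mass, whatever the number and the masses of the others. No non-degeneracy or genericity assumption is made.
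\end{abstract}

\section{Introduction}

Consider $n\ge2$ bodies with masses $m_1,\dots,m_n>0$ and positions $q_1,\dots,q_n\in\R^d$. With $M$ the mass matrix, their motion is governed by
\begin{equation}\label{eq:newton}
\ddot q=M^{-1}\nabla U(q),\qquad U(q)\defeq\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.
\end{equation}
Throughout the paper the center of mass is at the origin and $\sum_i m_i=1$. A \emph{relative equilibrium} is a solution of the form $e^{t\Omega}q$, where $\Omega$ is a skew-symmetric $d\times d$ matrix acting on each body. Such a solution exists exactly when
\begin{equation}\label{eq:bal}
M^{-1}\nabla U(q)+Sq=0,\qquad S\defeq-\Omega^2.
\end{equation}
Following Albouy and Chenciner~\cite{AC}, the configuration $q$ is then called \emph{balanced}, and \emph{central} if $S$ is a multiple of the identity. For $d\le3$ only planar central configurations occur. For $d\ge4$ there are many more solutions, and a number of them have been found by Morse theory and bifurcation theory~\cite{AP,APF,AKT}.

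The first dynamical question about these motions is whether any of them is stable. We use the word in the following linear sense, made precise in Section~\ref{sec:def}. A relative equilibrium is \emph{stable} if its linearization in the rotating frame has purely imaginary spectrum, the nonzero eigenvalues are semisimple, and the Jordan blocks at zero have size at most two. Blocks of size two are always present, even for two bodies.

In the plane, stability is exceptional. Moeckel's dominant mass conjecture~\cite[Problem~15]{ACS} predicts that it requires one body to be much heavier than all the others together. This is classical for $n=3$, and a proof for $n=4$ was recently given by Hu and Wu~\cite{HW}. Roberts~\cite{Roberts} proved that no planar relative equilibrium of $n\ge24306$ equal masses is spectrally stable. In $\R^4$, on the other hand, three arbitrary masses have relative equilibria that are even Lyapunov stable after reduction, by results of Albouy and Dullin~\cite{AD,AD2} and of Dullin and Scheurle~\cite{DS}. However, $4=2n-2$ is the largest dimension that the motion of three bodies can span. It is thus natural to ask what happens when the dimension is fixed and the bodies are arbitrarily many. Our main result gives the answer.

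\begin{thm}\label{thm:all}
There is an absolute constant $d_0$ with the following property. For every $d\ge d_0$, every $n\ge2$ and all positive masses $m_1,\dots,m_n$, the Newtonian $n$-body problem in $\R^d$ has a stable relative equilibrium.
\end{thm}

The constant $d_0$ given by the proof is effective but very large. In two basic regimes it can be replaced by $6$ and by $4$. Call a configuration \emph{minimal} if it is a global minimizer of
\[
U(q)+\frac12\sum_i m_i|q_i|^2 .
\]
Up to scaling, these are the minimizers of $U$ on the inertia ellipsoid, and they exist for all masses. A minimal configuration solves~\eqref{eq:bal} with $S=1$. If $d$ is even, it generates the periodic solution $e^{tJ}q$ for every orthogonal complex structure $J$ on $\R^d$.

\begin{thm}\label{thm:six}
There is an absolute constant $\eps_0>0$ such that, if $m_i\le\eps_0$ for all $i$, then $e^{tJ}q$ is stable for every minimal configuration $q$ in $\R^6$ and every $J$. In particular, $n$ equal masses have a stable periodic relative equilibrium in $\R^6$ for all sufficiently large $n$.
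\end{thm}

\begin{thm}\label{thm:four}
If $m_1\ge1-10^{-4}$, then $e^{tJ}q$ is stable for every minimal configuration $q$ in $\R^4$ and every $J$, regardless of $n$ and of $m_2,\dots,m_n$.
\end{thm}

Theorem~\ref{thm:six} is the opposite of Roberts' planar theorem: in $\R^6$ the absence of heavy bodies is a sufficient condition for stability. Theorem~\ref{thm:four} should be compared with Moeckel's planar criterion~\cite{Moeckel}, in which the number and the ratios of the small masses are fixed and the limit configuration is assumed to be non-degenerate. The uniformity in $n$ fails for Maxwell's planar ring, whose total mass has to be $O(n^{-2})$.

To our knowledge, the general results previously available for $n$ bodies in dimension $d\ge4$ are conditions for \emph{instability}. These are the parity criteria of Asselle, Portaluri and Wu~\cite{APW} for central configurations in $\R^4$; the balanced case is left open there. See~\cite{AT} for a recent discussion of the stability problem.

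The configurations in our theorems are not explicit. Moreover, as in the bifurcation problem studied by Asselle, Kormann and Testolina~\cite{AKT}, they may be degenerate beyond the rotational symmetry. We therefore use a stability criterion which only needs an upper bound for the Morse index and a lower bound for the index of one auxiliary Hermitian form. For Theorem~\ref{thm:all}, the configuration is obtained by adding to the usual functional a small multiple of the sum of the largest moments of inertia. The corresponding principal axes then rotate slightly faster than the others, each into a direction that contains no body. The resulting critical point is in general a saddle, but its Morse index is exactly compensated by explicit precession modes.

The paper is organized as follows. Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:crit} contains the abstract criterion. In Section~\ref{sec:constr} we construct the balanced configuration, and in Section~\ref{sec:all} we prove that it is stable. Sections~\ref{sec:six} and~\ref{sec:four}, which use only Sections~\ref{sec:def} and~\ref{sec:crit}, contain the proofs of Theorems~\ref{thm:six} and~\ref{thm:four}.

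\section{Balanced configurations and their linearization}\label{sec:def}

Let $\Hh\defeq\{f\in\R^n\mid\sum m_if_i=0\}$ and $\X\defeq\Hh\otimes\R^d$, and set $N\defeq\dim\X=(n-1)d$. Both spaces carry the mass scalar product, with norm
\[
\|\xi\|^2=\sum_im_i|\xi_i|^2=\sum_{i<j}m_im_j|\xi_i-\xi_j|^2 .
\]
We use the same letter for a self-adjoint operator and for its quadratic form, and extend both to the complexification in the Hermitian way. For a collision-free $q\in\X$ put $r_{ij}\defeq|q_i-q_j|$, $u_{ij}\defeq(q_i-q_j)/r_{ij}$, and
\[
L(\xi)\defeq\sum_{i<j}\frac{m_im_j}{r_{ij}^3}|\xi_i-\xi_j|^2,\qquad
R(\xi)\defeq\sum_{i<j}\frac{m_im_j}{r_{ij}^3}\big(u_{ij}\cdot(\xi_i-\xi_j)\big)^2 .
\]
Clearly $0\le R\le L$. The operator $L$ acts on each coordinate separately, so we also regard it as a positive definite operator on $\Hh$. Equation~\eqref{eq:bal} reads $Lq=Sq$. It says that $q$ is a critical point of
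\[
F_S(q)\defeq U(q)+\tfrac12\langle Sq,q\rangle ,
\]
and the Hessian of this function is
\begin{equation}\label{eq:H}
H=S-L+3R .
\end{equation}
In the rotating frame, the linearization of~\eqref{eq:newton} along $e^{t\Omega}q$ is
\begin{equation}\label{eq:lin}
\ddot\xi+2\Omega\dot\xi=H\xi,\qquad \xi\in\X .
\end{equation}
The function $e^{\ii\sigma t}v$ is a solution if and only if $P(\sigma)v=0$, where
\[
P(\sigma)\defeq\sigma^2-2\sigma\,\ii\Omega+H .
\]
For real $\sigma$ the operator $P(\sigma)$ is Hermitian. We write $\iota^-$ for the number of negative eigenvalues.

\begin{dfn}
The relative equilibrium is \emph{spectrally stable} if all roots of $\det P$ are real. We call it \emph{stable} if, in addition, every solution of~\eqref{eq:lin} is a finite sum
\[
\xi(t)=tv+\sum_\sigma e^{\ii\sigma t}v_\sigma ,\qquad \sigma\in\R,\quad v\in\ker H .
\]
\end{dfn}

\begin{rmk}\label{rmk:embed}
The term $tv$ cannot be avoided, since $q-\frac32t\,\Omega q$ always solves~\eqref{eq:lin}. If $\ker H$ comes only from the rotational symmetry, this term is an infinitesimal rigid rotation. Notice also that a stable relative equilibrium in $\R^d$ remains stable in every larger dimension. Indeed, in each added direction~\eqref{eq:lin} decouples and becomes $\ddot f=-Lf$ with $L>0$.
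\end{rmk}

\section{A stability criterion for degenerate critical points}\label{sec:crit}

In this section $H$ and $\Omega$ are arbitrary real operators on a Euclidean space of dimension $N$, with $H$ symmetric and $\Omega$ skew-symmetric. Counting real roots by means of the eigenvalue curves of $P$ is a classical technique for gyroscopic systems; see~\cite{KM} and the references there. The version we need makes no assumption on $\ker H$.

\begin{thm}\label{thm:crit}
Let $\kappa\ge0$ be an integer and let $0<\sigma_0<\sigma_1$. Assume that
\begin{itemize}
\item[(i)] $\iota^-(H)\le2\kappa$;
\item[(ii)] $P'(\sigma_0)$ is positive definite on a $\kappa$-dimensional subspace of $\ker P(\sigma_0)$;
\item[(iii)] $\iota^-(P(\sigma_1))\ge N/2$.
\end{itemize}
Then~\eqref{eq:lin} is stable. In particular, if $H\ge0$, it is enough that \textup{(iii)} hold for some $\sigma_1>0$.
\end{thm}

\begin{proof}
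By Rellich's theorem~\cite[Chapter~II, \S6]{Kato}, $P(\sigma)$ has eigenvalues $\lambda_1(\sigma),\dots,\lambda_N(\sigma)$ and orthonormal eigenvectors that are real-analytic on $\R$. The $\lambda_j$ are positive for large $|\sigma|$, and their product is a polynomial of degree $2N$. Call a \emph{negative interval} a pair formed by an index $j$ and a connected component of $\{\lambda_j<0\}$. The order of a zero of $\lambda_j$ is at least the number of negative intervals of $\lambda_j$ having it as an endpoint. Hence there are at most $N$ negative intervals. If there are exactly $N$, then all roots of $\det P$ are real and each of these bounds on the order is an equality.

Let $a$ be the number of negative intervals that meet $(0,\infty)$. At least $N/2$ of them contain $\sigma_1$. The derivatives of the branches vanishing at $\sigma_0$ are the eigenvalues of the form $P'(\sigma_0)$ on $\ker P(\sigma_0)$. By~(ii), at least $\kappa$ further intervals therefore have a simple zero at $\sigma_0$ as their right endpoint. Thus $a\ge N/2+\kappa$.

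Since $P(-\sigma)$ is the complex conjugate of $P(\sigma)$, the reflection $\sigma\mapsto-\sigma$ permutes the branches. So $a$ intervals meet $(-\infty,0)$ as well. Exactly $\iota^-(H)$ intervals contain $0$, and the total number is
\[
2a-\iota^-(H)\ge N .
\]
Equality must hold. In particular all roots are real, and every interval meeting $(0,\infty)$ is of one of the two kinds just listed.

Suppose that a branch has a multiple zero at a positive point. This point is then a common endpoint of two intervals. The left one does not end at a simple zero, so it contains $\sigma_1$. The right one then lies beyond $\sigma_1$, which is impossible. Consequently, $P^{-1}$ has simple poles away from $0$ and a pole of order at most two at $0$. Solving~\eqref{eq:lin} by the Laplace transform gives the required form of the solutions, and substitution in~\eqref{eq:lin} gives $Hv=0$.
\end{proof}

Condition~(iii) will be checked with the following form of the Birman--Schwinger principle.

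\begin{lem}\label{lem:BS}
Let $D$ be Hermitian and invertible, and let $K\ge0$. If $-K^{1/2}D^{-1}K^{1/2}<1$, then $\iota^-(D+K)=\iota^-(D)$.
\end{lem}

\begin{proof}
The operators $D^{-1}K$ and $K^{1/2}D^{-1}K^{1/2}$ have the same eigenvalues, and these are larger than $-1$. Hence $D+tK$ is invertible for all $t\in[0,1]$.
\end{proof}

\section{Construction of the balanced configuration}\label{sec:constr}

We fix $\eta\defeq160^{-2}$ and a large integer $p$, and set
\[
s\defeq\frac{2p}{2p-3},\qquad \delta\defeq s-1 .
\]
In this section and the next, $C$ and the constants implied by $O(\cdot)$ are absolute. In particular, they do not depend on $n$, on the masses or on $p$. We will require $p$ to exceed finitely many absolute constants.

For a configuration $q$, let $b_1\ge b_2\ge\cdots$ be the eigenvalues of the inertia tensor $B\defeq\sum m_iq_iq_i^T$, followed by zeros. Denote by $q^0$ the centered regular simplex with unit edges and the given masses, and by $b^0_a$ its eigenvalues. Their sum is less than $1/2$, so fewer than $1/\eta$ of them exceed $\eta/2$. Hence $(\eta/2,\eta)$ has an open subinterval of length $\eta^2/2$ containing none of them. Let $k$ be the number of eigenvalues to the right of this subinterval. Then
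\begin{equation}\label{eq:k}
0\le k<1/\eta,\qquad b^0_{k+1}\le\eta,\qquad b^0_k-b^0_{k+1}\ge\eta^2/2\quad\text{if }k\ge1 .
\end{equation}
On $\Hh\otimes\R^{k+2p}$ we consider the functional
\[
\Phi(q)\defeq U(q)+\frac12\|q\|^2+\frac\delta2\,(b_1+\dots+b_k).
\]
It is continuous, and it diverges at collisions and at infinity. From now on $q$ is a global minimizer of $\Phi$. After a rotation, its coordinates $q^1,\dots,q^{k+2p}\in\Hh$ are mutually orthogonal and $\|q^a\|^2=b_a$.

Write $x_{ij}\defeq r_{ij}^2$ and $\psi(x)\defeq x^{-1/2}+x/2-3/2$, so that
\[
\Phi=\sum_{i<j}m_im_j\Big(\psi(x_{ij})+\frac32\Big)+\frac\delta2(b_1+\dots+b_k).
\]
The function $\psi$ is convex, $\psi(1)=0$ and $\psi'\le1/2$. Moreover $\psi(r^2)=(r-1)^2(r+2)/(2r)\ge(r-1)^2/2$, whence
\begin{equation}\label{eq:psi}
|x-1|\le3\sqrt{\psi(x)}+2\psi(x),\qquad 1-x^{-3/2}\le5\sqrt{\psi(x)} .
\end{equation}

\begin{lem}\label{lem:gap}
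For $p$ large we have $\|q\|\le1$,
\begin{equation}\label{eq:energy}
\sum_{i<j}m_im_j\psi(x_{ij})\le\delta,
\end{equation}
and
\begin{equation}\label{eq:gap}
b_{k+1}\le\tfrac32\eta,\qquad b_k>b_{k+1}+1/p\quad\text{if }k\ge1 .
\end{equation}
\end{lem}

\begin{proof}
As a competitor, take $n$ independent isotropic Gaussian points in $\R^{2p}$, scaled so that $\mathbb E\,x_{ij}=1$, and recenter them. Then $\mathbb E\,x_{ij}^{-1}=p/(p-1)$, so $\mathbb E\,\psi(x_{ij})\le\sqrt{p/(p-1)}-1\le\delta$. The expected trace of the inertia tensor is at most $1/2$. Comparing the values of $\Phi$ gives~\eqref{eq:energy}. By~\eqref{eq:psi} and the Cauchy--Schwarz inequality,
\[
\sum_{i<j}m_im_j|x_{ij}-1|\le C\sqrt\delta ,
\]
and in particular $\|q\|\le1$.

Put $\Delta_{ij}\defeq|q_i\cdot q_j-q_i^0\cdot q_j^0|$. Every centered configuration satisfies
\[
2\,q_i\cdot q_j=\sum_lm_l(x_{il}+x_{jl})-x_{ij}-2\|q\|^2 .
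\]
It follows that $\sum_{i,j}m_im_j\Delta_{ij}$ and $\sum_im_i\Delta_{ii}$ are both at most $C\sqrt\delta$. Let $a_i\defeq1+|q_i|^2$. Since $|q^0_i|\le1$, we have $\Delta_{ij}^2\le a_ia_j$, and $a_i\le3\Delta_{ii}$ whenever $a_i>3$. Therefore
\[
\sum_{i,j}m_im_j\Delta_{ij}^2\le3\sum_{i,j}m_im_j\Delta_{ij}+2\Big(\sum_{a_i>3}m_ia_i\Big)\Big(\sum_jm_ja_j\Big)\le C\sqrt\delta .
\]
The matrix $(\sqrt{m_im_j}\,q_i\cdot q_j)$ has the same nonzero eigenvalues as $B$, and likewise for $q^0$. Weyl's inequality now gives $|b_a-b_a^0|\le C\delta^{1/4}$ for all $a$, and~\eqref{eq:gap} follows from~\eqref{eq:k}.
\end{proof}

Let $E$ be the span of $e_1,\dots,e_k$ and $W$ the span of $e_{k+1},\dots,e_{k+2p}$. We add a copy $E'$ of $E$, with basis $e_1',\dots,e_k'$, and regard $q$ as a configuration in
\[
\R^d\defeq E\oplus E'\oplus W,\qquad d=2k+2p .
\]
Define an orthogonal complex structure $J$ by $Je_a=e_a'$ for $a\le k$ and $Je_j=e_{j+p}$ for $k<j\le k+p$. Finally, set
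\[
\Omega\defeq\sqrt s\,J\ \text{ on }E\oplus E',\qquad \Omega\defeq J\ \text{ on }W .
\]
Thus $S=s$ on $E\oplus E'$ and $S=1$ on $W$.

\begin{prop}\label{prop:index}
The configuration $q$ satisfies $Lq=Sq$. Moreover, $L\le s$ and $\iota^-(H)\le2kp$.
\end{prop}

\begin{proof}
By~\eqref{eq:gap}, $\Phi$ is smooth near $q$. On $\Hh\otimes(E\oplus W)$ we have $F_S\le\Phi$, with equality when $E$ is spanned by eigenvectors for the $k$ largest eigenvalues of the inertia tensor. This is the case at $q$, so $dF_S(q)=d\Phi(q)=0$ on this space. The $E'$-components of $Lq$ and $Sq$ vanish, and hence $Lq=Sq$.

Consider the set
\[
\mathcal N\defeq\{y\in\Hh\otimes(E\oplus W)\mid\langle y^a,y^j\rangle=0\ \text{ for all }a\le k<j\}.
\]
An infinitesimal rotation of $q$ in the plane of $e_a,e_j$ changes the constraint with indices $(a,j)$ at the rate $\pm(b_a-b_j)\ne0$, and does not change the other constraints. So $\mathcal N$ is a submanifold of codimension $2kp$ near $q$. By~\eqref{eq:gap}, $F_S=\Phi$ on $\mathcal N$ near $q$. It follows that $H\ge0$ on $T_q\mathcal N$.

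Let $f\in\Hh$ be orthogonal to $q^1,\dots,q^k$. Then $f\otimes e_j\in T_q\mathcal N$ for every $e_j\in W$. Since $\sum_jR(f\otimes e_j)\le L(f)$, formula~\eqref{eq:H} yields
\[
0\le\sum_{j=k+1}^{k+2p}H(f\otimes e_j)\le2p\|f\|^2-(2p-3)L(f),
\]
that is, $L(f)\le s\|f\|^2$. As $Lq^a=sq^a$ for $a\le k$, we conclude that $L\le s$ on all of $\Hh$.

Finally, all the vectors $u_{ij}$ are orthogonal to $E'$. Hence $\Hh\otimes E'$ is invariant under $H$, and $H=s-L\ge0$ there. So $H\ge0$ on a subspace of $\X$ of codimension $2kp$.
\end{proof}

Estimate~\eqref{eq:energy} says that most mutual distances are close to $1$, but it gives no information on very light bodies. The next result holds for every body.

\begin{prop}\label{prop:point}
For $p$ large and every $i$,
\[
\sum_{j\ne i}m_j\big(|r_{ij}^{-3}-1|+|r_{ij}^2-1|\big)\le C\delta^{1/4}.
\]
Consequently $\|L-1\|\le C\delta^{1/4}$.
\end{prop}

\begin{proof}
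Fix $i$. Put $c_j\defeq m_j(r_{ij}^{-3}-1)$ for $j\neq i$, and $c\defeq\sum_{j\ne i}c_j$. Testing $L\le s$ on the indicator function of $i$ minus its mean gives $c\le\delta$. If $\pi$ is the orthogonal projection onto $E$, the equation $Lq=Sq$ reads $\sum_{j\ne i}c_j(q_i-q_j)=\delta\,\pi q_i$. Hence, for every $l$,
\begin{equation}\label{eq:dual}
\sum_{j\ne i}c_j(x_{lj}-x_{ij})=c\,x_{il}+2\delta\,(q_l-q_i)\cdot\pi q_i\le\delta\big(x_{il}+\tfrac12|q_l|^2\big).
\end{equation}

We average this inequality with truncated weights. Let
\[
\tau\defeq\sqrt\delta,\qquad Z\defeq\sum_l\min(m_l,\tau),\qquad \gamma_l\defeq\frac{\min(m_l,\tau)}Z,\qquad g\defeq\frac\tau Z .
\]
Since $Z\ge\tau$, we have $\gamma_l\le g\le1$ and $\gamma_l\le m_l/\tau$. Moreover
\[
\sum_jm_j(g-\gamma_j)\le g\sum_{m_j<\tau}m_j\le\tau .
\]
Define
\[
y_j\defeq\sum_l\gamma_lx_{lj}+g=\Big(\sum_{l\ne j}\gamma_lx_{lj}+\gamma_j\cdot1\Big)+(g-\gamma_j).
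\]
The first bracket is a convex combination, so $\psi(y_j)\le\sum_{l\ne j}\gamma_l\psi(x_{lj})+(g-\gamma_j)/2$. By~\eqref{eq:energy},
\[
\sum_jm_j\psi(y_j)\le2\delta/\tau+\tau/2\le3\tau .
\]
Set $\Psi\defeq\sum_{j\ne i}m_j\psi(x_{ij})$. We use the convexity of $\psi$, the identity $m_j\psi'(x_{ij})=-c_j/2$, estimate~\eqref{eq:dual} and the bound $x\le2\psi(x)+3$ to obtain
\[
\Psi\le3\tau+\frac12\sum_{j\ne i}c_j(y_j-x_{ij})
\le3\tau+\frac{\delta}{2\tau}\sum_lm_l\Big(x_{il}+\frac12|q_l|^2\Big)+\frac\delta2
\le C\tau+\tau\Psi .
\]
Thus $\Psi\le C\sqrt\delta$. By~\eqref{eq:psi}, both $\sum_{j\neq i} m_j|x_{ij}-1|$ and the sum of the negative parts of the $c_j$ are at most $C\delta^{1/4}$. Since $c\le\delta$, the same holds for $\sum_j|c_j|$. The last assertion follows from
\[
\big|L(f)-\|f\|^2\big|\le2\sum_im_if_i^2\sum_{j\ne i}m_j|r_{ij}^{-3}-1| .\qedhere
\]
\end{proof}

\section{Stability for arbitrary masses}\label{sec:all}

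We keep the notation of Section~\ref{sec:constr}. Proposition~\ref{prop:index} is condition~(i) of Theorem~\ref{thm:crit} with $\kappa=kp$. We now verify the other two conditions.

\begin{prop}\label{prop:prec}
Let $\sigma_0\defeq\sqrt s-1$. Then $P'(\sigma_0)$ is positive definite on a $kp$-dimensional subspace of $\ker P(\sigma_0)$.
\end{prop}

\begin{proof}
By the rotational invariance of~\eqref{eq:newton}, $e^{-t\Omega}Ae^{t\Omega}q$ solves~\eqref{eq:lin} for every complex skew-symmetric matrix $A$. For $a\le k<j\le k+p$ put $z_a\defeq e_a+\ii e_a'$ and $w_j\defeq e_j-\ii e_{j+p}$. Then
\[
\ii\Omega z_a=\sqrt s\,z_a,\qquad \ii\Omega w_j=-w_j .
\]
For $A=z_aw_j^T-w_jz_a^T$ this gives $e^{-t\Omega}Ae^{t\Omega}=e^{\ii\sigma_0t}A$. Hence
\[
v_{aj}\defeq Aq=(q^j-\ii q^{j+p})\otimes z_a-q^a\otimes w_j\in\ker P(\sigma_0).
\]
The operator $P'(\sigma_0)=2(\sigma_0-\ii\Omega)$ multiplies $z_a$ by $-2$ and $w_j$ by $2\sqrt s$. Since the coordinates of $q$ are orthogonal, the vectors $v_{aj}$ are mutually orthogonal for this form, and
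\[
\langle v_{aj},P'(\sigma_0)v_{aj}\rangle=4\big(\sqrt s\,b_a-b_j-b_{j+p}\big).
\]
This is positive by~\eqref{eq:gap}, because $b_{j+p}\le\|q\|^2/p\le1/p$.
\end{proof}

\begin{prop}\label{prop:half}
For $p$ large, $\iota^-(P(1/2))=N/2$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:iso}
\|R^{1/2}JR^{1/2}\|\le1/20 .
\end{equation}
For real arrays $t=(t_{ij})_{i\ne j}$ with $t_{ij}=t_{ji}$, set
\[
|t|_i^2\defeq\sum_{j\ne i}m_jr_{ij}^{-3}t_{ij}^2,\qquad |t|^2\defeq\frac12\sum_im_i|t|_i^2 .
\]
Then $R=\Gamma^*\Gamma$, where $(\Gamma\xi)_{ij}\defeq u_{ij}\cdot(\xi_i-\xi_j)$. The adjoint is given by
\[
(\Gamma^*t)_i=A_it\defeq\sum_{j\ne i}m_jr_{ij}^{-3}t_{ij}u_{ij}.
\]
We regard $A_i$ as a map from the $i$-th row, with the norm $|\cdot|_i$, to $\R^d$. Since $\langle\Gamma^*t,J\Gamma^*t'\rangle=\sum_im_i\,A_it\cdot JA_it'$, we have
\[
\|R^{1/2}JR^{1/2}\|=\|\Gamma J\Gamma^*\|\le2\max_i\|A_i^*JA_i\| .
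\]
By Proposition~\ref{prop:point}, $\|A_i\|^2\le\sum_{j\ne i}m_jr_{ij}^{-3}\le2$ and
\[
A_iA_i^*=\sum_{j\ne i}m_jr_{ij}^{-3}u_{ij}u_{ij}^T
=\sum_{j\ne i}m_jr_{ij}^{2}u_{ij}u_{ij}^T+O(\delta^{1/4})
=q_iq_i^T+B+O(\delta^{1/4}).
\]
Let $\pi_i$ be the orthogonal projection onto $E+\R q_i$. Then
\[
\|(1-\pi_i)A_i\|^2\le b_{k+1}+C\delta^{1/4}\le2\eta .
\]
On the other hand $\pi_iJ\pi_i=0$, because $JE=E'$ is orthogonal to $E$ and to $q_i$, and $q_i\cdot Jq_i=0$. It follows that $\|A_i^*JA_i\|\le2\|A_i\|\,\|(1-\pi_i)A_i\|\le4\sqrt\eta=1/40$, which proves~\eqref{eq:iso}.

Now write $P(1/2)=D+3R$. By Proposition~\ref{prop:point},
\[
D=\tfrac14-\ii\Omega+S-L=\tfrac14-\ii J+O(\delta^{1/4}).
\]
The eigenvalues $\pm1$ of $\ii J$ both have multiplicity $N/2$. So $D$ is invertible, $\iota^-(D)=N/2$, and $-D^{-1}=\frac4{15}+\frac{16}{15}\ii J+O(\delta^{1/4})$. Using $R\le L\le s$ and~\eqref{eq:iso}, we get
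\[
-3R^{1/2}D^{-1}R^{1/2}\le\frac45+\frac{16}5\cdot\frac1{20}+C\delta^{1/4}=\frac{24}{25}+C\delta^{1/4}<1 .
\]
The claim follows from Lemma~\ref{lem:BS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Fix $p$ so large that the preceding results hold and $\sqrt s-1<1/2$. This choice depends neither on $n$ nor on the masses. By Propositions~\ref{prop:index}, \ref{prop:prec} and~\ref{prop:half}, Theorem~\ref{thm:crit} applies with $\kappa=kp$ and $\sigma_1=1/2$. Hence $e^{t\Omega}q$ is stable in $\R^{2k+2p}$. By Remark~\ref{rmk:embed} we may take $d_0=2/\eta+2p$.
\end{proof}

\section{Many small masses in $\R^6$}\label{sec:six}

We prove Theorem~\ref{thm:six} by comparison with a uniform spherical shell. Multiplying $U$ by a constant $c>0$ rescales the minimal configurations and leaves $H$ unchanged. In this section we use the potential $cU$, with $c$ chosen so that the shell has radius one.

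\subsection{The spherical shell}

Let $\nu$ be the uniform probability measure on $S^5$. For a homogeneous harmonic polynomial $h$ of degree $j$, the classical Gegenbauer expansion gives
\[
\int\frac{c\,h(y)}{|x-y|}\,d\nu(y)=g_j(|x|^2)\,h(x),\qquad
g_j(t)=c\,\frac{(1/2)_j}{(3)_j}\,{}_2F_1\big(j+\tfrac12,-\tfrac32;j+3;t\big)\quad(t\le1).
\]
These integrals are of class $\mathcal C^2$ on $\R^6$, since $\int_{|x-y|<\rho}|x-y|^{-3}d\nu(y)\le C\rho^2$ for all $x$. We fix $c$ by the condition $g_0(1)=2$. Gauss' summation formula then gives, at $t=1$,
\begin{equation}\label{eq:g}
g_j=\frac{210}{(2j+1)(2j+3)(2j+5)(2j+7)},\quad
g_j'=-\frac{2j+1}4\,g_j,\quad
g_j''=\frac{(2j+1)(2j+3)}{32}\,g_j .
\end{equation}
Let $V(x)\defeq\int c|x-y|^{-1}d\nu(y)+|x|^2/2$. By~\eqref{eq:g}, on $S^5$ we have $\nabla V=0$ and $D^2V(x)=\frac34xx^T$.

The next lemma belongs to the theory of Riesz equilibrium measures supported on spheres; see~\cite{CMSVW} for general results. We include the short proof.

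\begin{lem}\label{lem:shell}
The function $V$ attains its minimum exactly on $S^5$. Among probability measures, $\nu$ is the only minimizer of
\[
\mathcal E(\mu)\defeq\frac12\iint\frac{c}{|x-y|}\,d\mu\,d\mu+\frac12\int|x|^2d\mu .
\]
\end{lem}

\begin{proof}
In $\R^6$ we have $\Delta|x|^{-1}=-3|x|^{-3}$ and $\Delta|x|^{-3}=-3|x|^{-5}$. So $\Delta V$ is continuous, radial and subharmonic, and strictly subharmonic off $S^5$. It is therefore strictly increasing in $r=|x|$. The same is true of $6V'(r)/r$, the mean of $\Delta V$ on the ball of radius $r$. As $V'(1)=0$, the first claim follows. For $\mu$ of finite energy,
\[
\mathcal E(\mu)-\mathcal E(\nu)=\int(V-\min V)\,d\mu+\frac12\iint\frac c{|x-y|}\,d(\mu-\nu)\,d(\mu-\nu),
\]
and the Riesz kernel is strictly positive definite~\cite[Chapter~I]{Landkof}.
\end{proof}

Let $G(z)\defeq D^2(c|z|^{-1})$. The Hessian of the shell is the bounded operator on $L^2(\nu;\C^6)$ given by
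\[
(H_\infty\xi)(x)\defeq\tfrac34\big(x\cdot\xi(x)\big)x-\int G(x-y)\xi(y)\,d\nu(y).
\]
To discard translations, we set $K_\infty\defeq H_\infty-\Pi$, where $\Pi$ is the orthogonal projection onto the constant fields.

\begin{prop}\label{prop:shell}
We have $K_\infty\ge0$. There are $\sigma_1\in(0,1)$ and $\theta<1$ such that, for every $J$,
\[
-K_\infty^{1/2}\big(\sigma_1^2-2\sigma_1\ii J\big)^{-1}K_\infty^{1/2}\le\theta .
\]
\end{prop}

\begin{proof}
For $h$ harmonic and homogeneous of degree $l$, consider the fields
\[
\nabla h\qquad\text{and}\qquad Z_h\defeq(2l+4)\,h\,x-|x|^2\nabla h .
\]
Their components are harmonic of degree $l-1$ and $l+1$, respectively. If $\|h\|=1$, their squared norms are $l(2l+4)$ and $(l+4)(2l+4)$. Let $X_h,Y_h$ be the corresponding unit fields, and $\mathsf X_l,\mathsf Y_l$ the spaces they span; $\mathsf X_0$ is trivial. On the sphere,
\[
h\,x=\alpha X_h+\beta Y_h,\qquad x\cdot X_h=\alpha h,\qquad x\cdot Y_h=\beta h,\qquad
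\alpha^2\defeq\frac l{2l+4},\quad\beta^2\defeq\frac{l+4}{2l+4}.
\]
Splitting into normal and tangential parts shows that fields with different $l$ are orthogonal. A field orthogonal to all of them is tangent to the sphere and orthogonal to all gradients. It is therefore annihilated by $H_\infty$, as one sees by regularizing the kernel.

\emph{The Hessian.} If the components of $\xi$ are harmonic of degree $j$, the integral term of $H_\infty\xi$ is $-\nabla\operatorname{div}(g_j\xi)$. With $t=|x|^2$,
\[
\operatorname{div}(g_{l-1}\nabla h)=2l\,g_{l-1}'\,h,\qquad
\operatorname{div}(g_{l+1}Z_h)=2(l+4)\big(t\,g_{l+1}'+(l+3)g_{l+1}\big)h .
\]
Taking gradients and using~\eqref{eq:g}, we find that $H_\infty$ preserves the span of $X_h,Y_h$ and acts on it by the matrix
\[
H_l=\frac34\begin{pmatrix}
\alpha^2(1+3a_l)&\alpha\beta\,(1-a_{l+1})\\
\alpha\beta\,(1-a_{l+1})&\beta^2(1+3a_{l+2})
\end{pmatrix},\qquad a_l\defeq\frac{35}{(2l+1)(2l+3)} .
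\]
For $l=0$ only the dilation $Y_1=x$ is present, with eigenvalue $3$. For $l=1$ we get $H_1=\operatorname{diag}(1,5/3)$. Here $\mathsf X_1$ consists of the translations, so $K_\infty$ acts by $\operatorname{diag}(0,5/3)$. All these matrices are non-negative, and hence $K_\infty\ge0$.

\emph{The complex structure.} The operator $J$ preserves the degree of the components. So the only two distinct spaces that it might couple are $\mathsf Y_l$ and $\mathsf X_{l+2}$. The derivation $\partial\defeq Jx\cdot\nabla$ is skew-adjoint on the harmonics of degree $l$, with norm at most $l$. For real harmonics $h,f$ of degrees $l$ and $l+2$,
\[
\langle Z_h,J\nabla f\rangle=-(2l+4)\langle h,\partial f\rangle-\langle\nabla h,J\nabla f\rangle=0 ,
\]
so there is no such coupling. If $h$ and $f$ both have degree $l$, the divergence theorem applied to $hJ\nabla f$ on the unit ball gives $\langle\nabla h,J\nabla f\rangle=-(2l+4)\langle h,\partial f\rangle$. Expanding $Z_h$ and $Z_f$, we obtain $\langle Z_h,JZ_f\rangle=(2l+4)\langle h,\partial f\rangle$. Thus the compression of $J$ to $\mathsf Y_l$ has norm at most $l/(l+4)$.

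\emph{The estimate.} We have
\[
-(\sigma^2-2\sigma\ii J)^{-1}=\frac{\sigma+2\ii J}{\sigma(4-\sigma^2)} .
\]
By the above, the operator in the statement is block diagonal with respect to $l$. The block $l=0$ equals $3/(4-\sigma^2)$, which is less than $1$ for every $\sigma\in(0,1)$. By norm continuity in $\sigma$, it remains to bound the blocks $l\ge1$ at $\sigma=1$, uniformly in $l$, by a constant less than $1$.

The form $(1+2\ii J)/3$ is at most $1$ on $\mathsf X_l$ and at most $\rho_l\defeq(3l+4)/(3l+12)$ on $\mathsf Y_l$. The block $l=1$ is thus at most $\frac53\rho_1=\frac79$. For $l\ge2$ the block is bounded by the largest eigenvalue of the matrix obtained from $H_l$ on replacing $\beta$ by $\beta\sqrt{\rho_l}$. This matrix has non-negative entries, so it suffices to bound its row sums. For $l=2,3,4$ its entries are at most
\[
\begin{pmatrix}0.75&0.11\\0.11&0.65\end{pmatrix},\qquad
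\begin{pmatrix}0.60&0.18\\0.18&0.57\end{pmatrix},\qquad
\begin{pmatrix}0.52&0.22\\0.22&0.52\end{pmatrix}.
\]
In general $\alpha^2\le1/2$ and $\rho_l\beta^2\le1/2$, so the row sums are at most $\frac38(2+3a_l-a_{l+1})$. This is less than $0.96$ for $l=5$, and also for $l\ge6$, where $3a_l\le7/13$.
\end{proof}

\subsection{Convergence of the Hessians}

Consider any sequence of mass vectors with $\max_im_i\to0$, together with minimal configurations $q$. We omit the index of the sequence. Since recentering decreases the moment of inertia, $q$ is a minimizer on all of $(\R^6)^n$. In particular, each $q_i$ is a global minimizer of
\[
V_i(x)\defeq\sum_{j\ne i}\frac{c\,m_j}{|x-q_j|}+\frac{|x|^2}2 .
\]

\begin{lem}\label{lem:conv}
Along the sequence the following hold.
\begin{itemize}
\item[(i)] $\sum_im_i\delta_{q_i}\to\nu$ weakly.
\item[(ii)] $\max_i\big||q_i|-1\big|\to0$.
\item[(iii)] $\displaystyle\limsup\,\max_i\sum_{j\ne i,\ r_{ij}\le\rho}m_jr_{ij}^{-3}\le C\rho^2$ for every $\rho>0$.
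\end{itemize}
\end{lem}

\begin{proof}
(i) Sampling the bodies independently from $\nu$ shows that the minimal value is at most $\mathcal E(\nu)$. The measures therefore have bounded second moments and are tight. If the kernel is truncated at a fixed height, the diagonal terms contribute $O(\sum m_i^2)\to0$ to the energy. By monotone convergence, every weak limit $\mu$ satisfies $\mathcal E(\mu)\le\mathcal E(\nu)$. Lemma~\ref{lem:shell} gives $\mu=\nu$.

(ii) Choose one body $i$ in each term of the sequence. The potential of $\nu$ is bounded and continuous, so~(i) gives
\[
V_i(q_i)\le\int V_i\,d\nu\longrightarrow\min V .
\]
Hence $q_i$ is bounded. If $q_i\to x$ along a subsequence, truncation gives $V(x)\le\liminf V_i(q_i)$. So $x\in S^5$.

(iii) Again let $q_i\to x\in S^5$, and let $\pi$ be the projection onto $x^\perp$. The function
\[
\varphi(z)\defeq-\tr\big(\pi G(z)\big)=c|z|^{-3}\big(5-3|\pi z|^2/|z|^2\big)
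\]
lies between $2c|z|^{-3}$ and $5c|z|^{-3}$. Since $D^2V_i(q_i)\ge0$, while $D^2V(x)$ vanishes on $x^\perp$, we have
\[
\sum_{j\ne i}m_j\varphi(q_i-q_j)\le5=\int\varphi(x-y)\,d\nu(y).
\]
Let $\chi_\rho$ be a continuous radial cutoff with values in $[0,1]$, equal to $0$ for $|z|\le\rho$ and to $1$ for $|z|\ge2\rho$. By~(i), $\sum_jm_j(\chi_\rho\varphi)(q_i-q_j)$ has a limit that is at least $5-C\rho^2$. Subtracting proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
It is enough to show that, along any sequence as above, $e^{tJ}q$ is eventually stable for all $J$.

We first choose partitions of $S^5$ into sets $\Sigma_i$ with
\[
\nu(\Sigma_i)=m_i,\qquad \max_i\sup_{x\in \Sigma_i}|x-q_i|\to0 .
\]
To do so, cut the sphere into finitely many small cells of positive measure with negligible boundary, and assign each body to the cell containing its radial projection. By Lemma~\ref{lem:conv}(i)--(ii), the mass assigned to a cell tends to its measure. The discrepancies can be removed by moving sets of measure $o(1)$ between adjacent cells along a spanning tree. We then divide each cell among its bodies, and let the size of the cells tend to zero sufficiently slowly.

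In this way $(\C^6)^n$ is identified isometrically with a space of step functions in $L^2(\nu;\C^6)$. For $x\in\Sigma_i$ define
\[
(\widetilde H\xi)(x)\defeq D^2V_i(q_i)\,\xi(x)-\sum_{j\ne i}G(q_i-q_j)\int_{\Sigma_j}\xi\,d\nu .
\]
On step functions this is the Hessian at $q$, and on their orthogonal complement it is multiplication by $D^2V_i(q_i)\ge0$. It is the identity on constants. Hence $K\defeq\widetilde H-\Pi$ is non-negative, preserves $\X$, and equals $H$ on $\X$.

Split $G=\chi_\rho G+(1-\chi_\rho)G$. For the first part, both the multiplication term and the integral kernel of $\widetilde H$ converge uniformly to those of $H_\infty$. By Lemma~\ref{lem:conv}(iii) and Schur's test, the second part contributes at most $C\rho^2+o(1)$ to the norm of either operator. As $\rho$ is arbitrary, $K\to K_\infty$ in norm, and then also $K^{1/2}\to K_\infty^{1/2}$.

Let $D\defeq\sigma_1^2-2\sigma_1\ii J$, with $\sigma_1$ as in Proposition~\ref{prop:shell}. Eventually $-K^{1/2}D^{-1}K^{1/2}<1$ for all $J$. The space $\X$ is invariant under $K$ and $D$, and $D$ has index $N/2$ on it. Lemma~\ref{lem:BS} gives $\iota^-(P(\sigma_1))=N/2$. Since $H\ge0$, Theorem~\ref{thm:crit} applies.
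\end{proof}

\begin{rmk}
The following heuristic, which is not used above, explains the role of the dimension. For an isotropic equilibrium distribution in $\R^d$, a traceless linear strain has Rayleigh quotient $6/(d+2)$ for $H$. Neglecting its coupling to other modes leads to the equation $\sigma^2-2\sigma+6/(d+2)=0$. For $d=2$ the roots are not real, which is the familiar bar instability of a cold rotating disk. For $d=4$ there is a double root, so an argument based on the continuum limit cannot be expected to decide that case.
\end{rmk}

\section{A dominant mass in $\R^4$}\label{sec:four}

In dimension four the main tool is an exact identity. Complete $J_1\defeq J$ to a quaternionic triple $J_1,J_2,J_3=J_1J_2$. For a unit vector $u$, the vectors $u,J_1u,J_2u,J_3u$ form an orthonormal basis. Hence $\sum_aR(J_a\xi)=L(\xi)-R(\xi)$, and~\eqref{eq:H} with $S=1$ gives
\begin{equation}\label{eq:quat}
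\sum_{a=1}^3H(J_a\xi)=3\big(\|\xi\|^2-R(\xi)\big).
\end{equation}
Let $q$ be minimal. Then $H\ge0$, and therefore $R\le1$. We write $\eps\defeq1-m_1\le10^{-4}$.

\begin{lem}\label{lem:far}
For every $i\ge2$ we have $m_1r_{i1}^{-3}\ge1-5\eps$.
\end{lem}

\begin{proof}
It suffices to consider the body $i$ for which $r\defeq r_{i1}$ is largest, and we may assume $r>1$. Put
\[
u\defeq u_{i1},\qquad \zeta\defeq1-m_1r^{-3},\qquad w\defeq\sum_{j\ne1,i}\frac{m_j}{r_{ij}} .
\]
The center of mass condition gives $|q_1|\le\eps r$.

The point $q_i$ minimizes $x\mapsto\sum_{j\ne i}m_j|x-q_j|^{-1}+|x|^2/2$. We compare it with the mean of this function on the unit sphere centered at $q_1$. Since $|x|^{-1}$ is superharmonic in $\R^4$, the mean of each $|x-q_j|^{-1}$ is at most $1$. This yields
\[
\frac{m_1}r+w+\frac{r^2}2-\eps r^2\le\frac32 .
\]
As $1/r+r^2/2\ge3/2$, it follows that $w\le3\eps$.

Next, testing $R\le1$ on the recentered displacement of the single body $i$ in the direction $u$ gives $\sum_{j\ne1,i}m_jr_{ij}^{-3}(u_{ij}\cdot u)^2\le\zeta$. We take the $u$-component of the equation $q_i=(Lq)_i$ and apply the Cauchy--Schwarz inequality to get
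\[
r\zeta\le\eps r+\sum_{j\ne1,i}m_jr_{ij}^{-2}\,u_{ij}\cdot u\le\eps r+\sqrt{\zeta w}.
\]
Thus $\zeta\le\eps+\sqrt{3\eps\zeta}$, which implies $\zeta\le5\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
We use on $\X\otimes\C$ the auxiliary norm
\[
|\xi|_*^2\defeq\sum_im_i|\xi_i-\xi_1|^2=\|\xi\|^2+|\xi_1|^2 .
\]
Since $\xi_1=-\sum_{i\ge2}m_i(\xi_i-\xi_1)$, we have $|\xi_1|^2\le\eps|\xi|_*^2$. Let $\mathcal Y$ be the space of radial fields, that is, of those $y$ with $y_i-y_1\in\C u_{i1}$ for all $i\ge2$. It has dimension $n-1$, and the spaces $\mathcal Y,J_1\mathcal Y,J_2\mathcal Y,J_3\mathcal Y$ are mutually orthogonal for the auxiliary norm.

For $y\in\mathcal Y$, Lemma~\ref{lem:far} gives $L(y)\ge R(y)\ge(1-5\eps)|y|_*^2$. Together with $R\le1$ and~\eqref{eq:quat}, this implies
\begin{equation}\label{eq:rad}
H(y)\le(3+5\eps)|y|_*^2,\qquad H(J_ay)\le15\eps\,|y|_*^2 .
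\end{equation}
Consider the vectors
\[
v=\big(J_1-\tfrac3{10}\ii\big)y+(J_2+\ii J_3)z,\qquad y,z\in\mathcal Y .
\]
They form a space of dimension $2(n-1)=N/2$, and
\[
|v|_*^2=1.09\,|y|_*^2+2|z|_*^2,\qquad \langle v,\ii Jv\rangle_*=0.6\,|y|_*^2+2|z|_*^2 .
\]
Since $H\ge0$, the square root of $H$ as a form is a seminorm. By~\eqref{eq:rad} and the Cauchy--Schwarz inequality,
\[
H(v)\le\big(0.56\,|y|_*+0.08\,|z|_*\big)^2\le0.32\,|y|_*^2+|z|_*^2 .
\]
Returning to the mass scalar product increases the form $\frac14-\ii J$ by at most $\frac34|v_1|^2\le\eps|v|_*^2$. Altogether,
\[
\langle v,P(\tfrac12)v\rangle\le-0.0075\,|y|_*^2-0.5\,|z|_*^2+\eps|v|_*^2<0\qquad\text{for }v\ne0 .
\]
Hence $\iota^-(P(1/2))\ge N/2$, and Theorem~\ref{thm:crit} completes the proof.
\end{proof}

\begin{rmk}
All three theorems concern the linearized flow, and we make no claim of Lyapunov stability. We also do not know the least admissible $d_0$ in Theorem~\ref{thm:all}. The planar results show that it is at least $4$, and Theorems~\ref{thm:six} and~\ref{thm:four} raise the question whether $d_0=6$ suffices.
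\end{rmk}

\end{document}
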